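\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}
\title[No-Regret Capacity Maximization]{On a Short Analysis of No-Regret Capacity Maximization in Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit distributed capacity maximization in the SINR model.
\'Asgeirsson and Mitra proved that, in any metric space, senders running
no-regret algorithms come within a constant factor of the optimum for uniform
power, and within $O(\log\Delta)$ of the optimum for arbitrary powers. Here
$\Delta$ is the largest ratio of two link lengths. We give a short proof of
both bounds, with the same convergence time. It rests on one count: $m$
transmitters can block at most $\lceil 3^\alpha\rceil m$ links of a feasible
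set, where $\alpha$ is the path-loss exponent. The proof needs no signal
strengthening, no separation lemma and no bound on the total affectance caused
by a link. It also determines the worst-case ratio of no-regret play under
uniform power to within a factor of $4$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{capacity} of a set of wireless links is the largest number of them
that can be served in one time slot. In the physical, or SINR, model, a link is
served if its signal is strong enough compared with the noise and the summed
interference of all other senders. We are interested in how close to capacity
the senders can get when each sees only whether its own transmissions succeed.

Andrews and Dinitz \cite{AD09} posed this question as a game among the senders,
and Dinitz \cite{Din10} obtained a distributed
$O(\Delta^{2\alpha})$-approximation by letting them play no-regret algorithms.
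\'Asgeirsson and Mitra \cite{AM11} showed that the same algorithms do much
better. In every metric space and for every $\alpha>0$, they lose a factor
$O(1)$ against uniform power and $O(\log\Delta)$ against arbitrary powers. This
is the theorem we reprove.

The proof in \cite{AM11} prunes the optimum twice, and then shows that any one
link causes only constant total affectance on what is left. That step uses the
signal strengthening theorem of Halld\'orsson and Wattenhofer \cite{HW09} and a
separation lemma of Halld\'orsson \cite{Hal09}. Arbitrary powers take two more
applications of signal strengthening. The later treatments known to us keep
this core. Dams, Hoefer and Kesselheim \cite{DHK13} recast the game theoretic
part as linear programming duality, and they quote the affectance bound, as do
Dinitz and Parter \cite{DP13}. Halld\'orsson and Mitra \cite{HM11b} reprove and
extend that bound with the same two tools.

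We instead look at one round at a time and count the links of the optimum that
are blocked in it. Each transmitter claims a few nearby links of the optimum as
its \emph{guards}. An unclaimed link suffers no more from a transmitter than
from that transmitter's guards. It tolerates all the guards together, since the
optimum is feasible, so it is not blocked. Summing the regret inequalities then
gives the constant factor. The count works just as well for sets that are
feasible only up to a constant. For this reason the same lemma handles
arbitrary powers, and no set ever has to be strengthened.

Guards are an established tool in the analysis of greedy scheduling algorithms.
They go back to Goussevskaia, Halld\'orsson, Wattenhofer and Welzl
\cite{GHWW09,GHW12}. The red--blue lemma of Halld\'orsson and Mitra
\cite{HM11a} carries them to general metrics, using a strengthened set and the
separation lemma. The rule we use, which repeatedly removes a fixed number of
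nearest senders, appears in Pei and Vullikanti \cite[Appendix]{PV12}. Our
Lemma~\ref{lem:block} is a variant of these arguments. The use of length
classes and approximate symmetry in Lemma~\ref{lem:power} comes from
\cite{Hal09,AM11,HM11a}, and the summation of regrets follows \cite{Din10}, in
the style of Roughgarden's smoothness arguments \cite{Rou09}. Our contribution
is to show that a single guard count, applied to each round of the game,
replaces the earlier machinery in both halves of the theorem.

\section{Communication Model and Results}
\label{sec:model}

Let $L$ be a set of $n\ge2$ links. Link $v$ has a sender $s_v$ and a receiver
$r_v$ in a space with metric $d$. Write $d_{wv}=d(s_w,r_v)$ and
$\ell_v=d_{vv}>0$, and put $\Delta=\max_{v,w}\ell_v/\ell_w$. In asymptotic
bounds, $\log\Delta$ means $\max\{1,\log_2\Delta\}$.

Fix a path-loss exponent $\alpha>0$, a threshold $\beta\ge1$ and a noise level
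$N\ge0$. When the links of a set $S$ transmit with powers $P_w\in(0,1]$, a link
$v\in S$ \emph{succeeds} if
\begin{equation}
\frac{P_v}{\ell_v^\alpha}\ \ge\
\beta\Bigl(N+\sum_{w\in S\setminus\{v\}}\frac{P_w}{d_{wv}^\alpha}\Bigr),
\label{eq:sinr}
\end{equation}
with the convention $1/0=\infty$. The set is \emph{feasible} if all its links
succeed. \emph{Uniform power} means that all powers equal $1$. Let $\OPT$ be a
largest set feasible under uniform power, and $\OPT_P$ a largest set feasible
under some choice of powers.

Put $c_v=\beta/(1-\beta N\ell_v^\alpha)$, and call
$\rho_v=c_v^{1/\alpha}\ell_v$ the \emph{radius} of $v$ (compare
\cite[Definition 4.4]{GHW12}). Then
\[
\rho_v\ge\ell_v \qquad\text{and}\qquad
\rho_v^{-\alpha}=\frac1{\beta\ell_v^\alpha}-N .
\]
We say that $S$ \emph{blocks} a link $v$, whether or not $v\in S$, if
\[
\sum_{u\in S\setminus\{v\}}(\rho_v/d_{uv})^\alpha>1 .
\]
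By \eqref{eq:sinr}, this says exactly that $v$ fails when $S\cup\{v\}$
transmits with uniform power.

\begin{defn}
The \emph{affectance} \cite{GHWW09,KV10} of $w$ on $v\ne w$ is
$a_w(v)=\min\{1,(\rho_v/d_{wv})^\alpha\}$, and $a_v(v)=0$. For $\gamma\ge1$, a
set $R$ is \emph{$\gamma$-light} if $\sum_{w\in R}a_w(v)\le\gamma$ for every
$v\in R$.
\end{defn}

A set that is feasible under uniform power is $1$-light.

\subsection{A note about the noise}
We assume $\beta N\ell_v^\alpha<1$ for every $v$, so that $c_v$ is finite and
positive. In \cite{AM11} it is further assumed that $c_v$ is within a factor
$2$ of $\beta$. We will not need this.

\subsection{Results}
The game and the class of no-regret algorithms are defined in
Section~\ref{sec:game}. These algorithms are distributed, and in each round a
sender either uses power $1$ or stays silent. The following is the main theorem
of \cite{AM11}, with an explicit constant.

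\begin{theorem}
\label{thm:main}
Let every sender run a no-regret algorithm. There is
$T_0=O\bigl((n/|\OPT|)^2\log n\bigr)$ such that for each $T\ge T_0$, with
probability at least $1-1/n$, the average number $X$ of successes per round in
the first $T$ rounds satisfies
\[
X\ \ge\ \frac{|\OPT|}{8\lceil3^\alpha\rceil}
\ =\ \Omega\Bigl(\frac{|\OPT_P|}{\log\Delta}\Bigr).
\]
\end{theorem}

\section{Game theoretic preliminaries}
\label{sec:game}

The game is that of \cite{AD09,Din10}. In round $t$ each link chooses whether
to transmit with power $1$. Let $S_t$ be the set of links that do. A link earns
$1$ for a success, $-1$ for a failure and $0$ for silence.

Consider the first $T$ rounds. Let $U_v$ be the average utility of $v$, and let
$f_v$ be the fraction of rounds in which $S_t$ blocks $v$. Against the same
play by the others, $v$ would have averaged $0$ by never transmitting and
$1-2f_v$ by always transmitting. The usual notion of regret therefore reads as
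follows.

\begin{defn}
The \emph{regret} of $v$ at time $T$ is $\max\{0,\,1-2f_v\}-U_v$.
\end{defn}

The only result we quote is the standard bandit bound, which \cite{AM11} also
takes as given.

\begin{theorem}[{\cite[Section 6]{ACFS02}; see also \cite[Chapter 3]{BC12}}]
\label{thm:bandit}
There is a constant $K$ with the following property. For each
$\delta\in(0,\frac12]$, a player with two actions and utilities in $[-1,1]$,
who observes only the utility it receives, has a randomized algorithm such
that, for every $T$ and however the others play, its regret at time $T$ is at
most $K\sqrt{\ln(T/\delta)/T}$ with probability at least $1-\delta$.
\end{theorem}

One such algorithm is Exp3.P, restarted on epochs of doubling length. We call
any algorithm \emph{no-regret} if it has this guarantee for $\delta=n^{-2}$ and
a fixed constant $K$. Different senders may use different algorithms.

Let $Q$ be the average of $|S_t|$ over the $T$ rounds. An average round has $X$
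successes and $Q-X$ failures, so $\sum_{v\in L}U_v=2X-Q$. If every regret is at
most $\epsilon$, then summing $U_v+\epsilon\ge\max\{0,1-2f_v\}$ over $v\in L$
gives
\begin{equation}
2X+\epsilon n\ \ge\ Q+\sum_{v\in R}(1-2f_v)
\qquad\text{for every }R\subseteq L.
\label{eq:regret}
\end{equation}

\section{Derivation of the Bounds}

Both halves of Theorem~\ref{thm:main} come from the next lemma.

\begin{lemma}
\label{lem:main}
Let $R$ be $\gamma$-light and $k=\lceil3^\alpha\gamma\rceil$. If every regret
at time $T$ is at most $\epsilon$, then
\[
|R|\le 2k\,(2X+\epsilon n).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:block} below, at most $k|S_t|$ links of $R$ are blocked in
round $t$. Hence $\sum_{v\in R}f_v\le kQ$, and \eqref{eq:regret} gives
$|R|\le(2X+\epsilon n)+(2k-1)Q$. Finally, $Q\le 2X+\epsilon n$ is
\eqref{eq:regret} for the empty set.
\end{proof}

Here is the count we used.

\begin{lemma}
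\label{lem:block}
Let $R$ be $\gamma$-light and $k=\lceil3^\alpha\gamma\rceil$. Then any set
$S\subseteq L$ blocks at most $k|S|$ links of $R$.
\end{lemma}

\begin{proof}
Let each $u\in S$ in turn claim, as its \emph{guards}, the $k$ unclaimed links
of $R$ whose senders are nearest to $s_u$, or all unclaimed links if fewer
remain. At most $k|S|$ links are claimed. We show that a link $v\in R$ that is
never claimed is not blocked.

Since $v$ was available throughout, each $u\in S$ has exactly $k$ guards, and
each guard $w$ of $u$ satisfies
\[
d_{wv}\ \le\ d(s_w,s_u)+d_{uv}\ \le\ d(s_v,s_u)+d_{uv}\ \le\ \rho_v+2d_{uv}.
\]
If $d_{uv}<\rho_v$, then each of these guards has $a_w(v)>3^{-\alpha}$, for a
total above $k3^{-\alpha}\ge\gamma$. This is impossible, as $R$ is
$\gamma$-light. So $d_{uv}\ge\rho_v$, which gives $d_{wv}\le3d_{uv}$ and
$a_w(v)\ge3^{-\alpha}(\rho_v/d_{uv})^\alpha$. No link is claimed twice, so
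\[
\gamma\ \ge\ \sum_{w\in R}a_w(v)
\ \ge\ k3^{-\alpha}\sum_{u\in S}(\rho_v/d_{uv})^\alpha
\ \ge\ \gamma\sum_{u\in S}(\rho_v/d_{uv})^\alpha .
\]
Thus $S$ does not block $v$.
\end{proof}

For arbitrary powers, it is now enough to find a large light subset of
$\OPT_P$.

\begin{lemma}
\label{lem:power}
The set $\OPT_P$ has a $2(1+5^\alpha)$-light subset of size
$\Omega(|\OPT_P|/\log\Delta)$.
\end{lemma}

\begin{proof}
Let $P$ be powers that make $\OPT_P$ feasible. Dividing \eqref{eq:sinr} by
$\beta P_v$ and using $N/P_v\ge N$, we get
\begin{equation}
\sum_{w\in\OPT_P}\frac{P_w}{P_v}\,a_w(v)\le1\qquad\text{for every }v\in\OPT_P.
\label{eq:power}
\end{equation}
In particular, the links with $P_v>\frac12$ form a $2$-light set. The other
links have $\beta N\ell_v^\alpha\le P_v\le\frac12$, so
$\beta\le c_v\le2\beta$, and their radii differ by a factor of at most
$2^{1/\alpha}\Delta$. Split them into $O(\log\Delta)$ classes, in each of which
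the radii differ by a factor of at most $2$. It suffices to find, in each class
$C$, a $2(1+5^\alpha)$-light subset of size at least $|C|/2$.

For distinct $v,w\in C$,
\[
\frac{d_{wv}}{\rho_v}\ \le\ \frac{\ell_w+d_{vw}+\ell_v}{\rho_v}
\ \le\ 3+2\,\frac{d_{vw}}{\rho_w}
\ \le\ 5\max\Bigl\{1,\frac{d_{vw}}{\rho_w}\Bigr\},
\]
and hence $a_v(w)\le5^\alpha a_w(v)$. Naming the two links of each pair so that
$P_w\ge P_v$, and then using \eqref{eq:power}, we obtain
\[
\sum_{v\in C}\sum_{w\in C}a_w(v)\ \le\
(1+5^\alpha)\sum_{v\in C}\ \sum_{w\in C:\,P_w\ge P_v}a_w(v)
\ \le\ (1+5^\alpha)|C| .
\]
So at least half of the links $v\in C$ have
$\sum_{w\in C}a_w(v)\le2(1+5^\alpha)$, and they form the required subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=\lceil3^\alpha\rceil$, $\epsilon=|\OPT|/(4kn)$ and
$T_0=A(n/|\OPT|)^2\ln n$, where $A\ge2$ is a constant. The function
$\ln(n^2T)/T$ decreases for $T\ge1$, and $n^2T_0\le An^5$. So for $T\ge T_0$,
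\[
K\sqrt{\frac{\ln(n^2T)}{T}}\ \le\
K\sqrt{\frac{\ln A+5\ln n}{A\ln n}}\cdot\frac{|\OPT|}{n}\ \le\ \epsilon
\]
once $A$ is large enough in terms of $K$ and $\alpha$. By a union bound, all
$n$ regrets at time $T$ are at most $\epsilon$ with probability at least
$1-1/n$. Fix an outcome in which this happens.

Lemma~\ref{lem:main}, applied to the $1$-light set $\OPT$, gives
$|\OPT|\le4kX+|\OPT|/2$. Thus $X\ge|\OPT|/(8k)$.

The same lemma, applied to the set from Lemma~\ref{lem:power}, gives
$|\OPT_P|/\log\Delta=O(2X+\epsilon n)$. The links that succeed in a round form
a feasible set, so $X\le|\OPT|$. Also $\epsilon n\le|\OPT|$. Therefore
$|\OPT|=\Omega(|\OPT_P|/\log\Delta)$, with a constant depending only on
$\alpha$.
\end{proof}

\subsection{Tightness of the constant}
At zero regret, Lemma~\ref{lem:main} gives $|\OPT|\le4kX$ with
$k=\lceil3^\alpha\rceil$. In general metrics, $4k$ cannot be replaced by
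anything smaller than $k$.

Take $\beta=1$ and $N=0$. Since $k-1<3^\alpha$, there is $\theta\in(0,1)$ with
$(1+2\theta)^\alpha\ge k-1$. Consider a star with $k+1$ rays. Put the sender of
a link $u$ at the center, and its receiver on one ray. On each other ray put a
link whose receiver and sender are at distances $\theta$ and $1+\theta$ from
the center. These $k$ unit links are feasible together, since each receives
interference $(k-1)(1+2\theta)^{-\alpha}\le1$. Yet $\{u\}$ blocks all of them,
so Lemma~\ref{lem:block} is exact for $\gamma=1$. If $u$ alone transmits in
every round, then all regrets are zero, $X=1$ and $|\OPT|\ge k$.

\section{Conclusions}
Both guarantees of \'Asgeirsson and Mitra follow from the fact that $m$
transmitters block only $O(m)$ links of a light set. Beyond the existence of
no-regret algorithms, the proof uses only the triangle inequality and
averaging. It also shows that, as the regret vanishes, the worst-case ratio
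under uniform power in general metrics lies between $\lceil3^\alpha\rceil$ and
$4\lceil3^\alpha\rceil$.

\end{document}
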